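\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tv}{\tilde v}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\weak}{\rightsquigarrow}

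\title{\textbf{Is the phylogenetic bootstrap conservative?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Felsenstein's bootstrap support is the standard measure of confidence in an edge of an estimated evolutionary tree, and one minus the support is commonly read as a conservative p-value. We show that this reading is wrong in general, even for exact maximum likelihood in a correctly specified Jukes--Cantor model with sequence length tending to infinity. On certain trees with $m+3$ leaves, a split that is absent from the tree has limiting expected support at least $1-Cm^{-c}$. Hence the supremum over all trees of the asymptotic type 1 error is one, at every nominal level. The same happens along sequences of binary trees that contradict the split. We also give conditions under which the support is conservative, and show that a centred bootstrap controls the level at every fixed tree.

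\medskip\noindent
\textbf{Keywords:} Bootstrap support, empirical bootstrap, phylogenetic tree, maximum likelihood, boundary parameter, efficient score.

\smallskip\noindent
\textbf{MSC2020:} Primary 62F40, 62F03; secondary 62E20, 92D15.
\end{abstract}

\section{Introduction}
\label{SectionIntroduction}

A basic question about an evolutionary tree is whether it has an edge that separates a given group of species from all others. Write $s$ for this split of the species and $t_s$ for the length of the corresponding edge, with $t_s=0$ if there is no such edge. The question is then the testing problem
\begin{equation}
\label{EqProblem}
\Hc_0: t_s=0\quad\text{ versus }\quad \Hc_1: t_s>0.
\end{equation}
The data are the columns $X_1,\ldots,X_n$ of a sequence alignment, modelled as an i.i.d.\ sample from a distribution $p_t$ determined by the tree $t$. For a distribution $H$ of a column, set
\begin{equation}
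\label{EqPhi}
\phi(H)=2\max_{t}H\log p_t-2\max_{t:\,t_s=0}H\log p_t .
\end{equation}
Then $T_n=n\phi(\HH_n)$, with $\HH_n$ the empirical measure, is the likelihood ratio statistic. It is positive exactly when every maximum likelihood tree contains $s$. Felsenstein \cite{Felsenstein} proposed to resample the columns with replacement and to report how often $s$ appears in the re-estimated tree. With $\HH_n^*$ the empirical measure of the resample, this \emph{bootstrap support} is
\begin{equation}
\label{EqSupport}
B_n=P\bigl(\phi(\HH_n^*)>0\mid X_1,\ldots,X_n\bigr).
\end{equation}

Such numbers are routinely attached to published phylogenies, and their meaning has been debated for more than thirty years. Zharkikh and Li \cite{ZharkikhLi} and Hillis and Bull \cite{HillisBull} found that high support tends to understate how often a split is correct. Felsenstein and Kishino \cite{FelsensteinKishino} proposed to read $1-B_n$ as a conservative p-value for \eqref{EqProblem}. In asymptotic form, this is the claim that
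\begin{equation}
\label{EqClaim}
\limsup_{n\to\infty}P_t(B_n\ge 1-\alpha)\le\alpha,\qquad\text{for every tree $t$ with }t_s=0.
\end{equation}
Efron, Halloran and Holmes \cite{EHH} argued that the p-value is exact to first order, as it is for hypotheses with a smooth boundary \cite{EfronTibshirani}. Susko \cite{Susko2009} showed that it is not, because at least three tree shapes meet at each boundary point. He derived the limit distribution of $B_n$, and his examples suggested that the support is generally conservative. Further limits, for small trees, are given in \cite{Huang}. Biases of the maximum likelihood tree under a correct model are documented (see \cite{SuskoRoger}), but we know of neither a proof of \eqref{EqClaim} nor a counterexample.

We show that \eqref{EqClaim} is false, by the largest possible margin. For every $\alpha\in(0,1)$, its left side can be arbitrarily close to one. Thus no threshold below $100\%$ turns bootstrap support into a test with a nontrivial level for all trees. This holds in the Jukes--Cantor model with any number of states, for the global maximiser of the true likelihood. The same example defeats every test that compares $T_n$ to a critical value not depending on the number of species.

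The approach comes from Derumigny, Galanis, Schipper and van der Vaart \cite{DGSV}, who show that a bootstrap statistic must be centred to match the distribution from which one resamples. If the empirical bootstrap is used without centring, then in the limit it returns the law of a functional of $W+W^*$ given $W$. Here $W$ is the sampling error and $W^*$ is an independent copy. For a norm, they compare this functional with a linear one and conclude that the test is extremely conservative. The support \eqref{EqSupport} is also an uncentred empirical bootstrap. Their theorems do not cover it, since \eqref{EqPhi} compares distances to two non-convex sets, but their method carries over. The relevant linear functional is the efficient score of $s$. If it is nonnegative on the scores of all edges that can be fitted together with $s$, then a half-space bound gives \eqref{EqClaim}. We construct a tree on which it is negative on all of them. Maximum likelihood fits many of these edges to noise, and their effects add up in favour of $s$.

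Section~\ref{SectionFramework} sets up the model, derives the limit of $B_n$ and gives the positive results. The counterexample, which is our main result, is in Section~\ref{SectionCounterexample}. Section~\ref{SectionCentring} shows that centring in the manner of \cite{DGSV} restores the level. Two lemmas on efficient scores are proved in the appendices.

\medskip

\textbf{Notation}: Distributions on finite sets are identified with their probability vectors. We write $Hf=\sum_xH(x)f(x)$, $\KL$ for the Kullback--Leibler divergence, $\Phi$ for the standard normal distribution function, $|\cdot|$ for the Euclidean norm or the size of a set, and $\weak$ for convergence in distribution. Positive constants $c$ and $C$ may change from line to line.

\section{General framework}
\label{SectionFramework}

Let $L$ be a finite set of leaves. A \emph{split} is a partition of $L$ into two nonempty sides, and we name it by either side. Let $\Sc$ be the set of splits. Two splits are \emph{compatible} if a side of one is disjoint from a side of the other. Each edge of a tree with leaf set $L$ defines a split. The families that arise in this way are exactly the pairwise compatible families that contain all singletons \cite{SempleSteel}. We therefore define a \emph{tree} as a vector of lengths $t\in[0,\infty]^{\Sc}$ with pairwise compatible support. The set $\Tc$ of trees is compact, and the maxima in \eqref{EqPhi} are taken within $\Tc$.

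Fix a number of states $q\ge2$. For $t\in[0,\infty]^\Sc$, let $p_t$ be the law on $\ZZ_q^L$ of
\begin{equation}
\label{EqModel}
X=\zeta_01_L+\sum_{S\in\Sc}\zeta_S1_S .
\end{equation}
Here the variables $\zeta$ are independent, $\zeta_0$ is uniform on $\ZZ_q$, and $\zeta_S$ is set to zero with probability $e^{-t_S}$ and is drawn uniformly otherwise. The law does not depend on the sides used to name the splits.

\begin{example}[Jukes--Cantor model]
For $t\in\Tc$, \eqref{EqModel} gives the leaf states of a Markov process on the tree. Along an edge of length $t_S$ the state is copied with probability $e^{-t_S}$ and is otherwise redrawn uniformly. The case $q=4$ is the Jukes--Cantor model for DNA, and $q=2$ is the symmetric two-state model.
\end{example}

Throughout, the true tree $t^0$ has finite lengths, and its pendant edges (the singleton splits) have positive length. Then $p:=p_{t^0}$ is strictly positive. The split $s$ has at least two leaves on each side. Let $E$ be the space of functions with mean zero under $p$, with the inner product and norm $\|\cdot\|$ of $L_2(p)$.

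\subsection{Scores and the local problem}

The first lemma rests on the Fourier description of the model, which is due to \cite{HendyPenny,EvansSpeed}.

\begin{lemma}[Scores]
\label{LemmaScores}
The map $t\mapsto p_t$ extends analytically to a neighbourhood of $t^0$ in $\RR^\Sc$. The scores $v_S=\partial\log p_t/\partial t_S|_{t=t^0}$, for $S\in\Sc$, are linearly independent, and for every function $f$,
\begin{equation}
\label{EqScore}
\ip{f}{v_S}=\EE f(X+\zeta1_S)-\EE f(X),
\end{equation}
where $X\sim p$ and $\zeta$ is independent and uniform. Moreover, $|t-t^0|\le C|p_t-p|$ for all $t\in[0,\infty]^\Sc$ for which $|p_t-p|$ is sufficiently small.
\end{lemma}

\begin{proof}
The Fourier transform of $p_t$ vanishes outside $\Gamma=\{\chi\in\ZZ_q^L:\chi\cdot1_L=0\}$. On $\Gamma$ it equals
\[
\exp\Bigl(-\sum_St_S\,a_S(\chi)\Bigr),\qquad
a_S(\chi)=1\{\chi\cdot1_S\ne0\}=\frac1q\sum_{g\ne0}\bigl(1-e^{2\pi i g\,\chi\cdot1_S/q}\bigr).
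\]
This gives the extension. Name each split by the side that avoids a fixed leaf. The coordinates of $\chi\in\Gamma$ at the other leaves are unrestricted, so the characters in the display are nontrivial and are distinct for distinct pairs $(g,S)$. Hence the functions $a_S$ are linearly independent, and so are the scores. It also follows that $t$ is a linear function of the logarithm of the Fourier transform on $\Gamma$, which gives the last assertion. Finally, increasing $t_S$ by $x$ amounts to adding $\zeta1_S$ to $X$ with probability $1-e^{-x}$. This gives \eqref{EqScore}.
\end{proof}

Let $\Sc_0$ be the support of $t^0$. Call a split \emph{free} if it is not in $\Sc_0$ but is compatible with every member of $\Sc_0$, and let $\Fc$ be the set of free splits. These are the splits that resolve a vertex of degree four or more. Let $N$ be the span of $\{v_S:S\in\Sc_0\}$ and $\Pi_N$ the orthogonal projection on $N$. The \emph{efficient score} of a free split is $\tv_S=v_S-\Pi_Nv_S$.

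Let $\Uc$ be the cone of all $u\in[0,\infty)^\Fc$ with pairwise compatible support, extended by zero outside $\Fc$. Write $v_u=\sum_Su_Sv_S$ and $\tv_u=\sum_Su_S\tv_S$. The local versions of the log likelihood and of $\phi$ are, for $z\in E$,
\[
Q(z,u)=2\ip{z}{\tv_u}-\|\tv_u\|^2,\qquad
\Lambda(z)=\max_{u\in\Uc}Q(z,u)-\max_{u\in\Uc:\,u_s=0}Q(z,u).
\]
The maxima exist by linear independence. Note that $\Lambda(xz+v)=x^2\Lambda(z)$ for $x>0$ and $v\in N$. From now on $Z$ and $Z^*$ are independent standard normal vectors in $E$.

The next lemma is a form of Chernoff's theorem on likelihood ratios \cite{Chernoff,Drton}. We include a proof because we also need the event $\phi=0$ to pass to the limit.

\begin{lemma}[Local expansion]
\label{LemmaLocal}
Suppose that $t^0_s=0$. Let $H_n=p(1+z_n/\sqrt n)$ with $z_n\to z$ in $E$. Then $n\phi(H_n)\to\Lambda(z)$. If $z$ is outside a fixed Lebesgue null set, then also $1\{\phi(H_n)>0\}\to1\{\Lambda(z)>0\}$. The law of $\Lambda(Z)$ has no atoms in $(0,\infty)$.
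\end{lemma}

\begin{proof}
Let $\hat t_n$ maximise $H_n\log p_t$ over a closed subset of $\Tc$ that contains $t^0$. Then $\KL(H_n,p_{\hat t_n})\le\KL(H_n,p)\le\|z_n\|^2/n$. Pinsker's inequality and Lemma~\ref{LemmaScores} give, for large $n$,
\begin{equation}
\label{EqRate}
|\hat t_n-t^0|\le C\|z_n\|/\sqrt n.
\end{equation}
The trees near $t^0$ are the vectors $t^0+u/\sqrt n$, where $u$ is unrestricted on $\Sc_0$ and its remaining part belongs to $\Uc$. By Taylor's theorem,
\[
2nH_n\log\bigl(p_{t^0+u/\sqrt n}/p\bigr)\to2\ip{z}{v_u}-\|v_u\|^2,
\]
together with the gradient in $u$, uniformly on bounded sets. Maximising the limit over the coordinates in $\Sc_0$ leaves $\|\Pi_Nz\|^2+Q(z,u)$. Applying this to both terms of \eqref{EqPhi} proves the first assertion.

For $J\subset\Fc$, let $\Pi_J$ be the projection on the span of $\{\tv_S:S\in J\}$. By the stationary equations, each maximum in the definition of $\Lambda$ equals $\|\Pi_Jz\|^2$, where $J$ is the support of a maximiser. So $\Lambda(z)$ is the value at $z$ of one of finitely many quadratic forms, which proves the last assertion.

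It remains to treat the case that $\Lambda(z)=0$ while $\phi(H_n)>0$ along a subsequence. Along a further subsequence the maximiser $\hat t_n$ over $\Tc$ has a fixed support $\Sc_0\cup J$ with $s\in J$, and $\sqrt n(\hat t_n-t^0)$ converges. Its stationary equations pass to the limit and give $\max_{\Uc}Q(z,\cdot)=\|\Pi_Jz\|^2$. Because $\Lambda(z)=0$, this also equals $\|\Pi_{J'}z\|^2$ for some $J'$ not containing $s$. The two projections differ by linear independence. Hence $z$ lies in the zero set of one of finitely many nonzero quadratic forms.
\end{proof}

\subsection{The limit of the bootstrap support}

For a fixed tree the following limit is essentially that of \cite{Susko2009}, written in the form $W+W^*$ used in \cite{DGSV}. Define
\[
b(w)=P\bigl(\Lambda(w+Z^*)>0\bigr),\qquad w\in E.
\]

\begin{proposition}
\label{PropLimit}
Suppose that $t_s^0=0$ and let $u\in\Uc$. Under the trees $t^0+u/\sqrt n$,
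\[
\bigl(T_n,\,1\{T_n>0\},\,B_n\bigr)\weak\bigl(\Lambda(W),\,1\{\Lambda(W)>0\},\,b(W)\bigr),\qquad W=Z+v_u .
\]
In particular, $\EE B_n\to P\bigl(\Lambda(Z+v_u/\sqrt2)>0\bigr)$.
\end{proposition}

\begin{proof}
We use the extended continuous mapping theorem \cite[Theorem~1.11.1]{vdVW}. It says that $f_n(W_n)\weak f(W)$ if $W_n\weak W$ and $f_n(w_n)\to f(w)$ for all sequences $w_n\to w$ with limit in a set that carries the law of $W$.

By the central limit theorem $W_n=\sqrt n(\HH_n/p-1)\weak W$. The support is a function $b_n(W_n)$. Given $W_n=w_n$ with $w_n\to w$, Lindeberg's theorem gives $\sqrt n(\HH_n^*/p-1)\weak w+Z^*$. This limit has a density, so $b_n(w_n)\to b(w)$ by Lemma~\ref{LemmaLocal}. A second application of the mapping theorem gives the joint convergence. The last assertion follows from $Z+Z^*\sim\sqrt2Z$ and the homogeneity of $\Lambda$.
\end{proof}

If $s$ conflicts with an edge of $t^0$, then $\Lambda=0$ and $B_n\to0$ in probability. So \eqref{EqClaim} is a question about free splits only.

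\subsection{Trees on which the support is conservative}

For $S\in\Fc$ write $z_S=\ip{z}{\tv_S}/\|\tv_S\|$. Each variable $Z_S$ is standard normal.

\begin{theorem}
\label{TheoremPositive}
Let $s$ be free, and suppose that $\ip{\tv_s}{\tv_S}\ge0$ for every free split $S$ that is compatible with $s$. Then $\limsup_nP(B_n\ge1-\alpha)\le\alpha$ under $t^0$, for every $\alpha\in(0,1)$.
\end{theorem}

\begin{proof}
If $\Lambda(z)>0$, then a maximiser $u$ of $Q(z,\cdot)$ has $u_s>0$. The stationary equation for $u_s$ gives
\[
\ip{z}{\tv_s}=\ip{\tv_u}{\tv_s}\ge u_s\|\tv_s\|^2>0.
\]
So $\{\Lambda>0\}$ lies in the half-space $\{z_s>0\}$, and $b(Z)$ is at most the uniform variable $\Phi(Z_s)$. Now apply Proposition~\ref{PropLimit} and the portmanteau theorem.
\end{proof}

\begin{example}[One unresolved edge]
\label{ExampleOneEdge}
Suppose that one internal vertex has degree four and all others have degree three. There are three free splits, and they are mutually incompatible. The condition of the theorem then holds trivially, in line with the findings of \cite{Susko2009}. In particular, \eqref{EqClaim} is true for four leaves.
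\end{example}

The condition also holds approximately, for any shape, when all edges are short.

\begin{proposition}[Short edges]
\label{PropShort}
Let $s$ be free for $t^0$. For every $\alpha\in(0,1)$,
\[
\limsup_{\tau\downarrow0}\,\limsup_{n\to\infty}P_{\tau t^0}(B_n\ge1-\alpha)\le\alpha .
\]
\end{proposition}

\begin{proof}
Compute all scores at $\tau t^0$. Let $k(x)$ be the least number of nonzero $\zeta_S$, $S\in\Sc_0$, that produce the pattern $x$ in \eqref{EqModel}. Then $p(x)\asymp\tau^{k(x)}$. The function $k$ is subadditive, vanishes only at constant patterns, and is invariant under permutations of the states. So $k(g1_S)=k_S\ge1$ is the same for all $g\ne0$. By \eqref{EqScore},
\[
p(x)v_S(x)=\frac1q\sum_{g\ne0}\bigl(p(x-g1_S)-p(x)\bigr).
\]
If $x-g1_S$ is constant for some $g\neq0$, then $p(x)v_S(x)^2\asymp\tau^{-k_S}$. For all other $x$, the inequality $k(x)\le k(x-g1_S)+k_S$ gives $p(x)v_S(x)^2=O(\tau^{1-k_S})$. The patterns of the first kind form disjoint sets for different splits. So the correlation matrix of the scores tends to the identity, and then so does that of the efficient scores.

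Let $r\to0$ be $|\Fc|$ times the largest absolute correlation between two different efficient scores. Suppose that $\Lambda(z)>0$, let $u$ be a maximiser and put $\bar u_S=u_S\|\tv_S\|$. On the support of $u$, which contains $s$, the stationary equations give $|z_S-\bar u_S|\le r\max_{S'}\bar u_{S'}$. For $r\le1/2$ this implies $\max_S\bar u_S\le2\max_S|z_S|$, and next $z_s\ge-2r\max_S|z_S|$. Taking $z=Z+Z^*$, we find $b(Z)\le\Phi(Z_s)+o_P(1)$ as $\tau\downarrow0$, and we conclude as before.
\end{proof}

\section{Trees on which the support is not conservative}
\label{SectionCounterexample}

The preceding results point to trees with long edges and several unresolved ones. Let $L=\{1,2,3\}\cup M$, where $m=|M|\ge4$ is even. The tree $t^0$ has two internal vertices $o$ and $o'$, joined by an edge. The leaves $1,2,3$ are attached to $o$, and the leaves in $M$ to $o'$. For $\epsilon\in(0,1/4)$ and $\lambda\in(0,1]$, the lengths are given by
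\begin{equation}
\label{EqTree}
e^{-t^0_M}=\frac12,\qquad
e^{-t^0_{\{l\}}}=2\rho_l\quad(l=1,2,3),\qquad
e^{-t^0_{\{i\}}}=\theta:=\sqrt{\frac\lambda m}\quad(i\in M),
\end{equation}
where $(\rho_1,\rho_2,\rho_3)=(2\epsilon,\epsilon,\epsilon)$. Each leaf in $M$ says little about the state at $o'$, while together they carry an amount of information that stabilises as $m$ grows.

The free splits are of two kinds. The vertex $o$ is resolved by one of the mutually incompatible splits
\[
s_1=\{2,3\},\qquad s_2=\{1,3\},\qquad s_3=\{1,2\}.
\]
The vertex $o'$ is resolved by sets $S\subset M$ with $2\le|S|\le m-1$, which we call \emph{clusters}. Every cluster is compatible with every $s_k$. We test $s=s_1$, which is not in the tree.

\begin{theorem}
\label{TheoremMain}
For every $q\ge2$ there exist $\epsilon,\lambda,c,C>0$ such that, for every even $m\ge4$, under the tree \eqref{EqTree},
\[
\lim_{n\to\infty}\EE B_n\ge1-Cm^{-c},\qquad
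\lim_{n\to\infty}P(T_n>c\log m)\ge1-Cm^{-c}.
\]
\end{theorem}

\subsection{The efficient scores}

The proof uses two lemmas. In both, the constants do not depend on $m$. For a cluster $S$ set
\[
\omega(S)=\Bigl(\frac{|S|}m\Bigr)^2\Bigl(1-\frac{|S|}m\Bigr).
\]

\begin{lemma}[Signs]
\label{LemmaSigns}
For every $q\ge2$ there exist $\epsilon,\lambda,c>0$ such that, for every $m\ge4$ and every cluster $S$,
\[
\ip{\tv_S}{\tv_{s_1}}\le-c\,\omega(S),\qquad
\ip{\tv_S}{\tv_{s_2}}\ge0,\qquad
\ip{\tv_S}{\tv_{s_3}}\ge0.
\]
Moreover, $\|\tv_{s_k}\|\le\|v_{s_k}\|\le C$ for $k=1,2,3$.
\end{lemma}

Informally, the reason is as follows. By symmetry, $\ip{v_S}{\tv_{s_k}}$ is a function of $j=|S|$. It vanishes at $j=0$. It also vanishes at $j=1$ and $j=m$, because an efficient score is orthogonal to the scores of existing edges. For small $\lambda$ the function is close to a cubic polynomial, and so it is close to a multiple of $j(j-1)(j-m)$. One number therefore decides the sign for all clusters at once. Appendix~\ref{AppendixSigns} makes this precise and computes the number.

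For a partition $\mu$ of $M$ into pairs, write $\tv_\mu=\sum_{S\in\mu}\tv_S$. The second lemma is proved in Appendix~\ref{AppendixNorms}.

\begin{lemma}[Norms]
\label{LemmaNorms}
Fix $q$, $\epsilon$ and $\lambda$. For every cluster $S$ and all partitions $\mu,\mu'$ of $M$ into pairs,
\begin{enumerate}[label=(\roman*)]
\item $\|\tv_S\|\le C|S|/m$ and $\|\tv_S\|\le C\sqrt{1-|S|/m}$;
\item $\|\tv_\mu\|\le Cm^{-1/2}$;
\item $\|\tv_\mu-\tv_{\mu'}\|\ge c\,m^{-3/2}\,|\mu\setminus\mu'|$.
\end{enumerate}
\end{lemma}

\subsection{Accumulation of the bias}

\begin{proof}[Proof of Theorem~\ref{TheoremMain}]
Take $\epsilon$ and $\lambda$ from Lemma~\ref{LemmaSigns}. By Lemma~\ref{LemmaLocal} and Proposition~\ref{PropLimit} it suffices to show that
\begin{equation}
\label{EqGoal}
P\bigl(\Lambda(Z)\le c\log m\bigr)\le Cm^{-c},
\end{equation}
and we may assume that $m$ is large. Let $\Uc'$ consist of the $u\in\Uc$ that are supported on clusters. Let $\hat u$ maximise $Q(Z,\cdot)$ over $\Uc'$, and let $G$ be the maximum. Since $\Uc'$ is a cone, $G=\ip{Z}{\tv_{\hat u}}$.

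\emph{Step 1: the clusters fit much noise.}
Divide $M$ into halves of size $h=m/2$, and consider the $h!$ partitions into pairs that match one half to the other. Put $k=\lfloor h/2\rfloor$. At most $\binom hkk!=h!/(h-k)!$ of these partitions differ from a given one in $k$ or fewer pairs. A greedy choice therefore yields at least $(h-k)!\ge e^{cm\log m}$ partitions, any two of which differ in at least $m/4$ pairs. By Lemma~\ref{LemmaNorms}(iii), the corresponding vectors $\tv_\mu$ are at distance at least $cm^{-1/2}$ from each other.

We use two facts about the maximum of $K$ centred, jointly Gaussian variables (see \cite[Chapter~3]{LedouxTalagrand} and \cite[Appendix~A.2]{vdVW}). If their $L_2$-distances are at least $a$, then the maximum has mean at least $ca\sqrt{\log K}$ (Sudakov). If their variances are at most $\sigma^2$, then it deviates from its mean by more than $x$ with probability at most $2e^{-x^2/(2\sigma^2)}$ (Borell). With Lemma~\ref{LemmaNorms}(ii), these give $\max_\mu\ip{Z}{\tv_\mu}\ge c\sqrt{\log m}$ with probability at least $1-2e^{-cm}$. Disjoint pairs are compatible, so on this event
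\begin{equation}
\label{EqGain}
G\ge\max_\mu\frac{\ip{Z}{\tv_\mu}_+^2}{\|\tv_\mu\|^2}\ge c\,m\log m.
\end{equation}

\emph{Step 2: a large fit forces a large bias.}
For a cluster $S$ let $j=\min(|S|,m-|S|)$. There are at most $2m^j$ clusters with a given $j\ge1$. By a union bound, with probability at least $1-C/m$,
\[
\ip{Z}{\tv_S}\le2\sqrt{j\log m}\,\|\tv_S\|,\qquad\text{for all clusters }S.
\]
If $|S|=j$, then $\|\tv_S\|\le Cj/m$ and $\omega(S)\ge j^2/(2m^2)$. If $|S|=m-j$, then $\|\tv_S\|\le C\sqrt{j/m}$ and $\omega(S)\ge j/(4m)$. In both cases $\ip{Z}{\tv_S}\le Cm\sqrt{\log m}\,\omega(S)$. Because $\hat u_S\ge0$, Lemma~\ref{LemmaSigns} gives
\[
G=\sum_S\hat u_S\ip{Z}{\tv_S}\le Cm\sqrt{\log m}\sum_S\hat u_S\,\omega(S)
\le-Cm\sqrt{\log m}\,\ip{\tv_{\hat u}}{\tv_{s_1}}.
\]
Combine this with \eqref{EqGain} and $\|\tv_{s_1}\|\le C$. For some $c_0>0$, with probability at least $1-C/m$,
\begin{equation}
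\label{EqBias}
D:=-\frac{\ip{\tv_{\hat u}}{\tv_{s_1}}}{\|\tv_{s_1}\|}\ge c_0\sqrt{\log m}.
\end{equation}

\emph{Step 3: only $s_1$ profits from the bias.}
Let $u$ be obtained from $u'\in\Uc'$ by giving $s_k$ the length $x/\|\tv_{s_k}\|$, for some $k$ and $x\ge0$. The elements of $\Uc$ are exactly the vectors of this form, and
\[
Q(Z,u)=Q(Z,u')+2xZ_{s_k}-x^2-2x\,\frac{\ip{\tv_{u'}}{\tv_{s_k}}}{\|\tv_{s_k}\|}.
\]
For $k=1$ and $u'=\hat u$, the maximum over $x$ is $G+(Z_{s_1}+D)_+^2$. For $k=2,3$ the inner product is nonnegative by Lemma~\ref{LemmaSigns}, so $Q(Z,u)\le G+Z_{s_k}^2$ for all $u'$ and $x$. Consequently,
\[
\Lambda(Z)\ge(Z_{s_1}+D)_+^2-\max\bigl(Z_{s_2}^2,Z_{s_3}^2\bigr).
\]
With probability at least $1-Cm^{-c}$ all three $|Z_{s_k}|$ are below $(c_0/4)\sqrt{\log m}$. If \eqref{EqBias} holds too, then $\Lambda(Z)\ge(c_0^2/2)\log m$. This proves \eqref{EqGoal}.
\end{proof}

In \eqref{EqTree} the split $s_1$ is absent, but nothing in the tree contradicts it. The second part of the next corollary shows that a contradicted split can receive the same support.

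\begin{corollary}
\label{CorollarySize}
Let $q\ge2$, $\alpha,\eta\in(0,1)$ and $K>0$. For all sufficiently large even $m$,
\[
\liminf_{n\to\infty}P(B_n\ge1-\alpha)\ge1-\eta
\]
holds for the split $\{2,3\}$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item under the fixed tree of Theorem~\ref{TheoremMain};
\item under a sequence of binary trees, with all edges of positive length, in which the conflicting split $\{1,3\}$ has length $K/\sqrt n$.
\end{enumerate}
In particular, \eqref{EqClaim} fails for every $\alpha\in(0,1)$.
\end{corollary}

\begin{proof}
By Markov's inequality it is enough that $\lim_n\EE(1-B_n)$ tends to zero as $m\to\infty$. For (i) this is Theorem~\ref{TheoremMain}. For (ii) use the trees $t^0+u/\sqrt n$, where $u_{s_2}=K$ and $u$ is positive on a maximal compatible family of clusters. Choose the latter coordinates so small that $\|v_u\|\le CK+1$. The likelihood ratio of $Z+w$ relative to $Z$ has second moment $e^{\|w\|^2}$. So Proposition~\ref{PropLimit} and the Cauchy--Schwarz inequality give
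\[
\lim_{n\to\infty}\EE(1-B_n)=P\bigl(\Lambda(Z+v_u/\sqrt2)=0\bigr)\le e^{\|v_u\|^2/4}\,P\bigl(\Lambda(Z)=0\bigr)^{1/2}.
\]
The right side tends to zero by \eqref{EqGoal}.
\end{proof}

\begin{remark}
The approximate likelihood ratio test of \cite{AnisimovaGascuel} compares the maximum likelihood tree with two neighbouring trees that lack $s$. When $T_n>0$, its statistic is at least $T_n$. The chi-square version of that test uses a critical value that does not depend on $m$. By Theorem~\ref{TheoremMain}, its asymptotic type 1 error also tends to one as $m\to\infty$.
\end{remark}

\begin{remark}
It is known that a nuisance parameter on the boundary can change the law of a likelihood ratio \cite{SelfLiang}, and that many nuisance parameters can bias an estimator \cite{NeymanScott}. The example combines the two effects. It does not contradict consistency, since by \eqref{EqRate} the false edge has estimated length $O_P(n^{-1/2})$.
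\end{remark}

\begin{remark}
Definition \eqref{EqSupport} counts a resample only if $s$ gets positive length. Any convention that also counts some edges of length zero increases $B_n$, so the counterexample remains valid.

The theorem lets $n\to\infty$ for fixed $m$, and the proof needs long edges and a very large $m$. We have not determined the smallest number of leaves for which \eqref{EqClaim} fails. We make no claim about the size of the effect in typical data sets.
\end{remark}

\section{Centring the bootstrap}
\label{SectionCentring}

The empirical bootstrap reproduces the bias \eqref{EqBias} in almost every resample, and $B_n$ counts this as evidence for $s$. A valid test should instead let the bias raise the critical value. We follow the treatment of minimum distance statistics in \cite{DGSV}, where the centring is placed inside the optimisation. To find the unresolved vertices we use thresholding, a standard device for boundary problems \cite{Andrews}. Adjustments based on the limit law of $B_n$ were proposed in \cite{Susko2010}.

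Let $\delta_n\to0$ with $\sqrt n\delta_n\to\infty$. Form $\tilde t_n$ from a maximum likelihood tree by setting to zero the length of $s$ and all internal lengths below $\delta_n$. Let $\HH_n^*$ now be the empirical measure of $n$ draws from $R_n$, which may be $\HH_n$ or $p_{\tilde t_n}$. Define
\[
T_n^*=n\phi\bigl(\HH_n^*-R_n+p_{\tilde t_n}\bigr),\qquad
P_n^*=P(T_n^*\ge T_n\mid X_1,\ldots,X_n),
\]
with $T_n^*=\infty$ if the argument of $\phi$ has a negative coordinate.

\begin{theorem}
For both choices of $R_n$ and every $\alpha\in(0,1)$, under $t^0$:
\begin{enumerate}[label=(\roman*)]
\item if $t_s^0=0$, then $P(P_n^*\le\alpha)\to\min\bigl\{\alpha,P(\Lambda(Z)>0)\bigr\}$;
\item if $t_s^0>0$, then $P(P_n^*\le\alpha)\to1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i). By \eqref{EqRate}, $\tilde t_n-t^0=O_P(n^{-1/2})$, and $\tilde t_n$ has support $\Sc_0$ with probability tending to one. So $V_n=\sqrt n(p_{\tilde t_n}/p-1)$ is tight, and its distance to $N$ tends to zero in probability. Along any sequence of data for which $R_n\to p$ and $V_n\to v\in N$, Lindeberg's theorem and Lemma~\ref{LemmaLocal} give $T_n^*\weak\Lambda(Z^*+v)=\Lambda(Z^*)$. Arguing along subsequences, we see that the conditional law of $T_n^*$ tends in probability to the law of $\Lambda(Z)$.

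The function $\bar F(x)=P(\Lambda(Z)\ge x)$ is continuous on $(0,\infty)$. Hence the conditional survival function of $T_n^*$ tends to $\bar F$ in probability, uniformly on $[a,\infty)$ for each $a>0$. By Proposition~\ref{PropLimit}, $\lim_nP(0<T_n<a)$ tends to zero as $a\downarrow0$. When $T_n=0$, we have $P_n^*=1=\bar F(T_n)$. It follows that $P_n^*=\bar F(T_n)+o_P(1)$, and Proposition~\ref{PropLimit} gives $P_n^*\weak\bar F(\Lambda(Z))$. On $(0,1)$ this limit has the continuous distribution function stated in (i).

(ii). By Lemma~\ref{LemmaScores}, $p$ has positive distance to $\{p_t:t_s=0\}$. Since
\[
\phi(\HH_n)\ge2\min_{t:\,t_s=0}\KL(\HH_n,p_t)-2\KL(\HH_n,p),
\]
Pinsker's inequality gives $T_n\to\infty$ in probability. Because $\tilde t_n$ lacks $s$, we have $\phi(H)\le2\KL(H,p_{\tilde t_n})$ for every $H$. The bound \eqref{EqRate} holds for the unrestricted maximiser also under $\Hc_1$, so $p_{\tilde t_n}$ has a strictly positive limit in probability. Therefore $T_n^*=O_P\bigl(n|\HH_n^*-R_n|^2\bigr)=O_P(1)$, and $P_n^*\to0$ in probability.
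\end{proof}

On the trees of Theorem~\ref{TheoremMain} with $m$ large, this test has asymptotic level exactly $\alpha$. The result concerns a fixed tree, and we do not claim that it is uniform over trees with edges of order $n^{-1/2}$.

\appendix

\section{Signs of the efficient information}
\label{AppendixSigns}

This appendix proves Lemma~\ref{LemmaSigns}. In both appendices $X$ is a single column generated on the tree \eqref{EqTree}, and $X_i$ is its entry at leaf $i$. Let $A$ be the state at $o'$ and let $Y=(X_1,X_2,X_3)$. Given $A=a$, the $X_i$ with $i\in M$ are independent of each other and of $Y$. Their law $P_a$ is the mixture of the point mass at $a$ and the uniform law, with weights $\theta$ and $1-\theta$. Note that $\theta\le1/2$. Fix $k\in\{1,2,3\}$.

\subsection{Reduction to five coefficients}

Define vectors $e_b\in\RR^q$ by $e_b(a)=q1\{a=b\}-1$. Then $P_a(b)=(1+\theta e_b(a))/q$, which is a constant multiple of $e^{\beta e_b(a)}$ for
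\[
\beta=\frac1q\log\Bigl(1+\frac{q\theta}{1-\theta}\Bigr),\qquad c\theta\le\beta\le2\theta .
\]
Put $h=\beta\sum_{i\in M}e_{X_i}$ and $\pi_y(a)=P(A=a\mid Y=y)$. The law of $A$ given $X$ is $\pi_{h,Y}$, where $\pi_{h,y}(a)\propto\pi_y(a)e^{h(a)}$.

A score of $X$ is the conditional expectation of the corresponding score of $(A,X)$. For $S$ equal to $s_k$, $\{1\}$, $\{2\}$, $\{3\}$ or $M$, the latter is the score $g_S(A,Y)$ of the law of $(A,Y)$. It does not depend on $m$ or $\lambda$. In particular, $\|v_{s_k}\|^2\le\EE g_{s_k}^2\le C$. The sum of the scores of $(A,X)$ for the edges $\{i\}$, $i\in M$, is an affine function of $h(A)$.

Both $v_{s_k}$ and $N$ are invariant under permutations of $M$. Hence so is $\Pi_Nv_{s_k}$, and it gives the same coefficient to all $v_{\{i\}}$ with $i\in M$. It follows that $\tv_{s_k}$ equals $F(h,Y)$ plus a constant, where
\begin{equation}
\label{EqF}
F(h,y)=\sum_a\pi_{h,y}(a)\bigl(g(a,y)+\gamma h(a)\bigr),\qquad
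g=g_{s_k}-\sum_{l=1}^3\xi_lg_{\{l\}}-\xi_4g_M,
\end{equation}
for some vector $\xi=(\xi_1,\ldots,\xi_4,\gamma)$ that depends on $m$ and $\lambda$.

Let $A'$ be uniform and independent of $(A,Y)$. Let $\Psi(j)$ be the mean of $F(h,Y)$ when $j$ of the leaves in $M$ are drawn from $P_{A'}$ and the other $m-j$ from $P_A$. By \eqref{EqScore},
\begin{equation}
\label{EqPsi}
\ip{v_S}{\tv_{s_k}}=\Psi(|S|)-\Psi(0),\qquad\emptyset\neq S\subset M.
\end{equation}
Orthogonality of $\tv_{s_k}$ to $N$ therefore means that
\begin{equation}
\label{EqOrthogonal}
\EE F(h,Y)g_{\{l\}}(A,Y)=0\quad(l=1,2,3),\qquad \Psi(0)=\Psi(1)=\Psi(m).
\end{equation}

\subsection{Finite differences}

In this subsection constants may depend on $q$ and $\epsilon$, but not on $m$ or $\lambda$. Let $\partial_d$ be the derivative in $h$ in the direction $d=e_{A'}-e_A$, and define
\[
\psi_r(\xi)=\EE\,\partial_d^rF(0,Y),\qquad r=1,2,3.
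\]
These are affine functions of $\xi$ that do not involve $m$ or $\lambda$. Let $\Delta$ be the forward difference. We claim that
\begin{equation}
\label{EqDifferences}
\Bigl|\frac{\Delta^r\Psi(j)}{(\theta\beta)^r}-\psi_r(\xi)\Bigr|\le C\sqrt\lambda\,(1+|\xi|),\qquad r=1,2,3,\quad0\le j\le m-r.
\end{equation}
Indeed, $\Delta^r\Psi(j)$ is obtained by integrating $r$ of the leaves against $P_{A'}-P_A$. This signed measure is $\theta$ times the difference of the point masses at $A'$ and $A$. Let $h'$ be the contribution to $h$ of the other $m-r$ leaves, of which $j$ are drawn from $P_{A'}$. Then
\[
\Delta^r\Psi(j)=(\theta\beta)^r\,\EE\int_{[0,1]^r}\partial_d^rF\bigl(h'+r\beta e_A+\beta(x_1+\cdots+x_r)d,\,Y\bigr)\,dx .
\]
Given $(A,A')$, the vectors $e_{X_i}$ in $h'$ are independent and bounded, with means $\theta e_A$ or $\theta e_{A'}$. So $\EE|h'|^2\le C(m\beta^2+m^2\beta^2\theta^2)\le C\lambda$, and also $\beta\le C\sqrt\lambda$. The derivatives of $F$ in $h$ of order at most four are bounded by $C(1+|\xi|)(1+|h|)$. The mean value theorem now gives \eqref{EqDifferences}. In the same way, replacing $F(h,Y)$ by $F(0,Y)$ in \eqref{EqOrthogonal} causes an error of at most $C\sqrt\lambda(1+|\xi|)$.

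The last part of \eqref{EqOrthogonal} says that $\Delta\Psi(0)=0$ and $\sum_{j=0}^{m-2}(m-1-j)\Delta^2\Psi(j)=0$. Define the affine map $\mathcal A:\RR^5\to\RR^5$ by
\[
\mathcal A(\xi)=\Bigl(\bigl(\EE F(0,Y)g_{\{l\}}(A,Y)\bigr)_{l=1,2,3},\ \psi_1(\xi),\ \psi_2(\xi)\Bigr).
\]
We have shown that the coefficients of $\tv_{s_k}$ satisfy
\begin{equation}
\label{EqApproximateZero}
|\mathcal A(\xi)|\le C\sqrt\lambda\,(1+|\xi|).
\end{equation}

\subsection{The cubic coefficient}

\begin{lemma}
\label{LemmaCubic}
For sufficiently small $\epsilon$, the map $\mathcal A$ has exactly one zero $\xi^0$. It satisfies $\psi_3(\xi^0)>0$ if $k=1$, and $\psi_3(\xi^0)<0$ if $k=2,3$.
\end{lemma}

\begin{proof}
Here $O(\cdot)$ refers to $\epsilon\to0$ for fixed $q$. We have $F(0,Y)=\EE[g\mid Y]$. The law of $Y$ depends only on the sums $t_{\{l\}}+t_{s_l}$. Hence $\EE[g_{s_k}\mid Y]=\EE[g_{\{k\}}\mid Y]$ and $\EE[g_M\mid Y]=0$. The three functions $\EE[g_{\{l\}}\mid Y]$ are linearly independent, by Lemma~\ref{LemmaScores} for three leaves. So the first three coordinates of $\mathcal A$ vanish if and only if $\xi_l=1\{l=k\}$ for $l=1,2,3$. We fix these values, so that $\EE[g\mid Y]=0$.

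Write $\pi_y=(1+\nu)/q$, where $\nu=\nu_y\in\RR^q$. Let a dot denote the derivative when $\pi_y$ moves in the direction $\pi_yg(\cdot,y)$. This is the change in $\pi_y$ when the lengths move in the direction with score $g$. Both $\nu$ and $\dot\nu$ have coordinate sum zero. Since $\nu$ is proportional to $e^{-t_M}$,
\[
\dot\nu=\nu'+\xi_4\nu,\qquad\text{where }\nu'=\frac{\partial\nu}{\partial t_{s_k}}-\frac{\partial\nu}{\partial t_{\{k\}}}.
\]

Let $K(x)=\log\sum_a\pi_y(a)e^{xd(a)}$. By \eqref{EqF}, $F(xd,y)=\dot K(x)+\gamma xK'(x)$. Therefore $\psi_r=\EE(\dot\kappa_r+\gamma r\kappa_r)$, where $\kappa_r=K^{(r)}(0)$. The vector $d$ equals $q(1_{\{A'\}}-1_{\{A\}})$. With $\delta=\nu(A')-\nu(A)$, its cumulants are
\begin{align*}
\kappa_1&=\delta,\\
\kappa_2&=q\bigl(2+\nu(A)+\nu(A')\bigr)1\{A\ne A'\}-\delta^2,\\
\kappa_3&=(q^2-6q)\delta-3q\bigl(\nu(A')^2-\nu(A)^2\bigr)+2\delta^3 .
\end{align*}
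Write $[f]=q^{-1}\sum_a\EE f_Y(a)$. Given $Y$, the pair $(A,A')$ takes the value $(a,a')$ with probability $(1+\nu(a))/q^2$. Taking expectations gives
\begin{align*}
\psi_1&=-[\nu\dot\nu]-\gamma[\nu^2],\\
\psi_2&=(q-6)[\nu\dot\nu]-2[\nu^2\dot\nu]+2\gamma\,\EE\kappa_2,\\
\psi_3&=-(q^2-6q)[\nu\dot\nu]+6q[\nu^2\dot\nu]+6R(\dot\nu)+3\gamma\,\EE\kappa_3,
\end{align*}
where
\[
R(f)=\frac1{q^2}\sum_{a,a'}\EE\,\nu(a)\bigl(\nu(a')-\nu(a)\bigr)^2\bigl(f(a')-f(a)\bigr).
\]

Next we expand in $\epsilon$. Let $d_l$ be the length of the path from $o'$ to leaf $l$, so that $e^{-d_l}=\rho_l$ at $t^0$. Multiplying out the transition probabilities of the three pendant edges gives
\[
q^3P(Y=y\mid A=a)=1+\sum_{l=1}^3e^{-d_l}e_{y_l}(a)+O(\epsilon^2).
\]
The derivatives of the remainder with respect to the lengths are also $O(\epsilon^2)$. Averaging over $a$ gives $q^3P(Y=y)=1+O(\epsilon^2)$. In the direction that defines $\nu'$, the length $d_k$ decreases at unit rate and the other two increase at unit rate. Hence
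\begin{equation}
\label{EqNu}
\nu=\sum_l\rho_le_{y_l}+O(\epsilon^2),\qquad\nu'=2\rho_ke_{y_k}-\nu+O(\epsilon^2).
\end{equation}
For uniform $y$ and fixed $a$, the three variables $e_{y_l}(a)$ are independent. Their first three moments are $0$, $q-1$ and $(q-1)(q-2)$. With $\Sigma_j=\sum_l\rho_l^j$, we get $[\nu^2]=(q-1)\Sigma_2+O(\epsilon^3)>0$ and
\begin{equation}
\label{EqNuBar}
\bar\nu:=\nu'-\frac{[\nu\nu']}{[\nu^2]}\,\nu=\sum_l\sigma_le_{y_l}+O(\epsilon^2),\qquad
\sigma_l=2\rho_l\Bigl(1\{l=k\}-\frac{\rho_k^2}{\Sigma_2}\Bigr).
\end{equation}
Note that $[\nu\bar\nu]=0$ and $\sum_l\rho_l\sigma_l=0$. Also $\EE\kappa_2=2(q-1)+O(\epsilon)$, and $\EE\kappa_3=O(\epsilon^2)$ because $\EE\delta=-[\nu^2]$.

The equation $\psi_1=0$ determines $\xi_4$ from $\gamma$, and is equivalent to $\dot\nu=\bar\nu-\gamma\nu$. The equation $\psi_2=0$ then reads $\gamma\bigl(4(q-1)+O(\epsilon)\bigr)=2[\nu^2\bar\nu]$. For small $\epsilon$ there is thus exactly one zero, and it has $\gamma=O(\epsilon^3)$. At this zero,
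\[
\psi_3=6q[\nu^2\bar\nu]+6R(\bar\nu)+O(\epsilon^5).
\]

Suppose that $q\ge3$. Then $R(\bar\nu)=O(\epsilon^4)$, and \eqref{EqNu} and \eqref{EqNuBar} give $[\nu^2\bar\nu]=(q-1)(q-2)\sum_l\rho_l^2\sigma_l+O(\epsilon^4)$. So
\[
\psi_3=12q(q-1)(q-2)\,\rho_k^2\Bigl(\rho_k-\frac{\Sigma_3}{\Sigma_2}\Bigr)+O(\epsilon^4).
\]
Suppose that $q=2$. Then $\nu$ and $\bar\nu$ change sign when the two states are exchanged, so $[\nu^2\bar\nu]=0$ and $R(\bar\nu)=-4[\nu^3\bar\nu]$. The $e_{y_l}(a)$ are random signs, whence $[\nu^3\bar\nu]=3\Sigma_2\sum_l\rho_l\sigma_l-2\sum_l\rho_l^3\sigma_l+O(\epsilon^5)$. So
\[
\psi_3=96\,\rho_k^2\Bigl(\rho_k^2-\frac{\Sigma_4}{\Sigma_2}\Bigr)+O(\epsilon^5).
\]
For $\rho=(2\epsilon,\epsilon,\epsilon)$ we have $\Sigma_3/\Sigma_2=5\epsilon/3$ and $\Sigma_4/\Sigma_2=3\epsilon^2$. In both cases the leading term is positive for $k=1$ and negative for $k=2,3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemmaSigns}]
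Fix $\epsilon$ as in Lemma~\ref{LemmaCubic}. An affine map of $\RR^5$ with exactly one zero is invertible. So \eqref{EqApproximateZero} gives $|\xi-\xi^0|\le C\sqrt\lambda$ for small $\lambda$, uniformly in $m$. By \eqref{EqDifferences}, we can fix $\lambda$ so small that, for all $m$, $j$ and $k$, the ratio $\Delta^3\Psi(j)/(\theta\beta)^3$ is within $|\psi_3(\xi^0)|/2$ of $\psi_3(\xi^0)$. Since $\theta\beta\ge c\lambda/m$, there is $c_1>0$ such that
\[
\Delta^3\Psi\ge12c_1m^{-3}\quad\text{if }k=1,\qquad\Delta^3\Psi\le0\quad\text{if }k=2,3.
\]

A sequence $f$ on $\{0,\ldots,m\}$ with $\Delta^3f\ge0$ and $f(0)=f(1)=f(m)=0$ is nonpositive. Indeed, $\Delta f$ is convex and starts at zero, so once it is positive it stays positive. Thus $f$ attains its maximum at an endpoint.

For $k=2,3$, apply this to $f=\Psi(0)-\Psi$, which is allowed by \eqref{EqOrthogonal}. This gives $\Psi\ge\Psi(0)$. For $k=1$, apply it to $f(j)=\Psi(j)-\Psi(0)-2c_1m^{-3}j(j-1)(j-m)$. For $j\ge2$ this gives
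\[
\Psi(j)-\Psi(0)\le-2c_1m^{-3}j(j-1)(m-j)\le-c_1(j/m)^2(1-j/m).
\]
The lemma follows from \eqref{EqPsi}, because $\ip{\tv_S}{\tv_{s_k}}=\ip{v_S}{\tv_{s_k}}$.
\end{proof}

\section{Norms of the efficient scores}
\label{AppendixNorms}

\begin{proof}[Proof of Lemma~\ref{LemmaNorms}]
For $i\in M$ and $b\in\ZZ_q$, let $U_i^b=P_b(X_i)/P_A(X_i)-1$. Given $A$, and for fixed $b$, these variables are independent and centred. They are bounded by $2q\theta$, so their variances are at most $\sigma^2:=4q^2\lambda/m$. By \eqref{EqScore}, for nonempty $S\subset M$,
\[
v_S=\frac1q\sum_b\EE\Bigl[\prod_{i\in S}(1+U_i^b)-1\Bigm|X\Bigr].
\]
Conditional expectation is a contraction in $L_2$, and $\|v-\Pi_Nv\|\le\|v-w\|$ for every $w\in N$.

(i). Let $|S|=j$. Taking $w=\sum_{i\in S}v_{\{i\}}$ removes the linear terms of the product. The remaining terms are orthogonal, so
\[
\|\tv_S\|^2\le(1+\sigma^2)^j-1-j\sigma^2\le(j\sigma^2)^2e^{m\sigma^2}\le Cj^2/m^2 .
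\]
Taking $w=v_M$ instead gives
\[
\|\tv_S\|^2\le(1+\sigma^2)^j\bigl((1+\sigma^2)^{m-j}-1\bigr)\le C(m-j)/m .
\]

(ii). Subtracting $\sum_{i\in M}v_{\{i\}}$ from $\sum_{S\in\mu}v_S$ leaves, for each $b$, the $m/2$ orthogonal terms $U_i^bU_{i'}^b$ with $\{i,i'\}\in\mu$. Hence $\|\tv_\mu\|^2\le m\sigma^4/2\le C/m$.

(iii). Let $f_\mu=\sum_{\{i,i'\}\in\mu}\bigl(q1\{X_i=X_{i'}\}-1\bigr)$. Each term has mean $(q-1)\theta^2$. Adding $\zeta1_S$ to $X$ makes this mean zero if $S$ separates $i$ from $i'$, and leaves it unchanged otherwise. So by \eqref{EqScore},
\[
\ip{f_\mu}{v_S}=-(q-1)\theta^2\cdot\#\{\text{pairs of $\mu$ separated by }S\}.
\]
Every edge of $t^0$ separates equally many pairs of $\mu$ and of $\mu'$. Hence $f=f_\mu-f_{\mu'}$ is orthogonal to $N$. A pair in $\mu\setminus\mu'$ separates two pairs of $\mu'$ and none of $\mu$, and the same holds with $\mu$ and $\mu'$ exchanged. Therefore
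\[
\ip{f}{\tv_\mu-\tv_{\mu'}}=4(q-1)\frac\lambda m\,|\mu\setminus\mu'|.
\]
Given $A$, both $f_\mu$ and $f_{\mu'}$ are sums of $m/2$ independent bounded terms, and they have the same conditional mean. So $\|f\|\le C\sqrt m$, and the Cauchy--Schwarz inequality gives (iii).
\end{proof}

\end{document}
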